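\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\def\eps{\varepsilon}
\def\sem{\setminus}
\def\til{\widetilde}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Existence and Uniqueness of Fused Multiple SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\kappa\in(0,8)$ and every planar link pattern, in which any number of curves may share endpoints, we show that exactly one law has the resampling property of multiple SLE$_\kappa$. This law varies continuously through all collisions of the marked points. The proof rests on a sharp estimate: up to constants depending only on $\kappa$ and the number of curves, the pure partition function is an explicit product over links and pairs of links. The ratio of the two functions extends continuously to the compactified moduli space.
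\end{abstract}

\section{Introduction}
Chordal Schramm-Loewner evolution (SLE$_\kappa$) describes a single interface of a critical planar model. Several interfaces are described by multiple SLE$_\kappa$, which is defined by a resampling property: each of the $N$ curves, given the others, is a chordal SLE$_\kappa$ in the region that they leave for it.

When the $2N$ endpoints are distinct, existence and uniqueness are settled. For $\kappa\le4$ they are proved in \cite{KL,PW,BPW}. Zhan \cite{Z23} proved uniqueness for all $\kappa<8$ and existence for $\kappa\le6$ (see also \cite{Wu}), and reduced existence for $\kappa\in(6,8)$ to the finiteness of a measure $Q_\alpha$. That range was then covered by conformal welding \cite{AHSY}, Coulomb gas integrals \cite{FLPW} and conformal loop ensembles \cite{AMY}.

Less is known for \emph{fused} link patterns, where several curves share an endpoint. Two simple curves are treated in \cite{MS2}, curves with one common target in \cite{Dub,HPW}, and initial segments for $\kappa=2$ in \cite{KLPR}. The closest result is due to Karrila, Peltola and Schoug \cite{KPS}. They prove existence and uniqueness for $\kappa=4$ and for the fused patterns that can be formed by level lines of the Gaussian free field. This excludes, for instance, three points joined in a triangle.

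We prove existence and uniqueness for all $\kappa\in(0,8)$ and all fused link patterns (Theorems \ref{existence} and \ref{uniqueness}). The law is continuous in the marked points, even when links shrink to points (Corollary \ref{closure}). As noted in \cite{Z23}, uniqueness fails for $\kappa\ge8$.

The main step replaces the finiteness of $Q_\alpha$ by its exact order of magnitude. Let $h=\frac{6-\kappa}{2\kappa}$, let $(a_j,b_j)$ be the links of $\alpha$, and let $r_{jk}\in(0,1)$ be the cross ratio of the $j$-th and $k$-th links. Theorem \ref{bound} states that the pure partition function $H(\alpha)=|Q_\alpha|$ satisfies
\begin{equation}\label{Pi}
H(\alpha)\asymp\Pi(\alpha):=\prod_j|a_j-b_j|^{-2h}\prod_{j<k}r_{jk}^{2/\kappa},
\end{equation}
with constants depending only on $\kappa$ and $N$. Its proof does not use the known finiteness for $\kappa>6$. Theorem \ref{compact} adds that $H/\Pi$ extends continuously to the compactified moduli space. For $N=2$ these facts follow from a hypergeometric formula \cite{Wu}. For $N=3$ they follow from recent work of Zhan \cite{Z26}, who writes $H/\Pi$ as a hypergeometric series in the three $r_{jk}$ and proves continuity on the closed cube. That method is special to three curves.

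\section{Preliminary}
\subsection{Schramm-Loewner evolution}
Fix $\kappa\in(0,8)$ and let $\beta=8/\kappa-1>0$. Curves are taken modulo parametrization, with the uniform distance for the spherical metric. They form a complete separable space, and we compare laws in the Prokhorov distance. We write $g_t$ and $K_t$ for the chordal Loewner maps and hulls driven by $W$, $B_t$ for a standard Brownian motion, and $\Delta(z,r)$ for a closed disc. We use the following facts.
\begin{itemize}
\item[(S1)] Chordal SLE$_\kappa$ is a continuous curve \cite{RS} and is reversible \cite{Z08,MS3}. The times at which it is off the boundary are dense.
\item[(S2)] SLE$_\kappa$ in $\HH$ from $0$ to $\infty$ meets $\Delta(x,sx)$ with probability at most $Cs^\beta$, for all $x,s>0$ \cite{AK}.
\item[(S3)] If a hull $K$ lies in $\Delta(z,r)$, $z\in\R$, then $|g_K(w)-w|\le3r$ on $\HH\sem K$. If $t\le r^2$ and $|W-z|\le r$ on $[0,t]$, then $K_t\subset\Delta(z,Cr)$ \cite{Law}.
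\item[(S4)] Stop at a bounded time before which $W$ stays a fixed distance from all $g_t(x_k)$. Then SLE$_\kappa(\underline\rho)$ with force points $x_k$ has density proportional to
$$\prod_kg_t'(x_k)^{\frac{\rho_k(\rho_k+4-\kappa)}{4\kappa}}|g_t(x_k)-W_t|^{\frac{\rho_k}\kappa}\prod_{k<l}|g_t(x_k)-g_t(x_l)|^{\frac{\rho_k\rho_l}{2\kappa}}$$
with respect to the chain driven by $W_0+\sqrt\kappa B$. Chordal SLE$_\kappa$ aimed at $x\in\R$ is SLE$_\kappa(\kappa-6)$ until $x$ is swallowed \cite{SW}.
\end{itemize}
In a domain with locally connected boundary, SLE$_\kappa$ a.s.\ misses any given point other than its endpoints. For a boundary point this follows from (S2), because its preimage under a Riemann map has capacity zero \cite{Pom}, hence dimension zero.

The next lemma is a crossing bound of the kind used in \cite{KS}. Its proof follows the classical comparison of Hausdorff content with capacity.

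\begin{Lemma}\label{avoid}
Let $D\subset\HH$ be a simply connected domain with locally connected boundary that contains a neighborhood in $\HH$ of $[-\infty,0]$. Let $\eta$ be SLE$_\kappa$ in $D$ from $0$ to $\infty$. For $y>0$ and $0<\eps<1/4$,
$$\PP[\dist(y,\eta)<\eps y]\le C/\log(1/\eps),$$
where $C$ depends only on $\kappa$.
\end{Lemma}
\begin{proof}
Take $y=1$. Let $f$ be $1$ on $\Delta(1,\eps)$, $0$ off $\Delta(1,1/2)$, and harmonic in between. Let $\phi:\HH\to D$ be conformal and fix $0$ and $\infty$. Then $v=f\circ\phi$ is continuous on $\overline\HH$, vanishes on $(-\infty,0]$, and has Dirichlet energy at most $M:=2\pi/\log(1/\eps)$. We may assume that $M$ is small.

The preimages of the arcs of $D\cap\{|z-1|=\eps\}$ are crosscuts of $\HH$ with ends in $(0,\infty)$. Their union is bounded, and $v=1$ on it. Fix such a crosscut $\xi$ and an end $x$ of it, and let $d=\min\{2,\sup_{z\in\xi}|z-x|/x\}$. Let $e(s)$ be the energy of $v$ in $\Delta(x,sx)\cap\HH$, and $m(s)$ its mean over the semicircle $S_s=\partial\Delta(x,sx)\cap\overline\HH$.

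By Cauchy-Schwarz in polar coordinates, $|m(s)-m(s')|\le e(s)^{1/2}$ for all $s'\in[s/2,s]$, and for some $s'\in(s/2,s)$ the oscillation of $v$ on $S_{s'}$ is at most $3e(s)^{1/2}$. Now $S_{s'}$ meets $(-\infty,0]$ if $s'>1$, and meets $\xi$ if $s'<d$. So $|m(2)|\le4e(2)^{1/2}$ and $|m(d)-1|\le4e(d)^{1/2}$. Telescoping gives
$$1\le10\sum_{s\in\{2,1,1/2,\dots\},\ s\ge d}e(s)^{1/2}.$$
Hence $e(s)\ge cs^\beta$ for one of these $s$, where $c=c(\kappa)>0$. As $M$ is small, $s<1$. Thus $\Delta(x,sx)$ contains $\xi$ and the region that $\xi$ cuts off.

By Vitali's lemma, we can choose disjoint discs $\Delta(x_i,s_ix_i)$ among those just found, such that the discs $\Delta(x_i,5s_ix_i)$ cover all of them. If $\dist(1,\eta)<\eps$, then $\phi^{-1}(\eta)$ enters a region cut off by some $\xi$. By (S2), this has probability at most $C\sum_i(5s_i)^\beta\le C5^\beta M/c$.
\end{proof}

\subsection{Multiple SLE}
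By conformal invariance it suffices to work in $\HH$. A link is a pair $\alpha_j=(a_j,b_j)$ of real numbers $a_j<b_j$, and $I_j$ is the open interval between them. Let $\FP_N$ be the set of $\alpha=(\alpha_1,\dots,\alpha_N)$ such that any two of the $I_j$ are nested or disjoint, labeled so that $I_k\subsetneq I_j$ implies $k<j$. Write $k\prec j$ if $k<j$ and $I_k\subset I_j$. Thus equal links are allowed, and are labeled from the inside out.

Let $\LP_N\subset\FP_N$ be the dense subset on which the $2N$ marked points are distinct. We list the marked points as $x_1\le\dots\le x_{2N}$, and call the induced labeled pairing of the indices the \emph{type}. All elements of $\LP_N$ near a given $\alpha\in\FP_N$ have the same type, which we assign to $\alpha$.

\begin{Definition}\label{def}
Let $\alpha\in\FP_N$. Random curves $\eta_j$ in $\overline\HH$ from $a_j$ to $b_j$, $1\le j\le N$, form a multiple SLE$_\kappa$ with pattern $\alpha$ if the following holds for each $j$.
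\begin{itemize}
\item[(i)] A.s.\ there is a crosscut $\xi\subset\HH\sem\bigcup_{k\ne j}\eta_k$ of $\HH$ from $a_j$ to $b_j$ such that each $\eta_k$, $k\ne j$, lies in the closure of the bounded side of $\xi$ if $k\prec j$, and of the unbounded side otherwise.
\item[(ii)] Given the other curves, $\eta_j$ is SLE$_\kappa$ in the component $D_j$ of $\HH\sem\bigcup_{k\ne j}\eta_k$ containing $\xi$, between the two prime ends determined by $\xi$.
\end{itemize}
\end{Definition}

The region between two such crosscuts meets no $\eta_k$, $k\ne j$. So $D_j$ and its two prime ends do not depend on $\xi$. For $\alpha\in\LP_N$ this is the usual definition.

In the next statement, $U$ is $\HH$ minus finitely many curves that join boundary points and miss the marked points, and $\alpha\sem j$ is $\alpha$ without its $j$-th link.

\begin{Proposition}[{\cite[Sections 3--5]{Z23}}]\label{zhan}
For $\alpha\in\LP_N$ there are $\sigma$-finite measures $Q^U_\alpha$ on $N$-tuples of curves, with total masses $H^U(\alpha)\le\infty$ and the following properties.
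\begin{itemize}
\item[(a)] $Q^\HH_{(a,b)}$ is $|a-b|^{-2h}$ times the chordal SLE$_\kappa$ law. The measure $Q^U_\alpha$ is conformally covariant with weight $h$ at each marked point. It vanishes if some link has its ends on different components of $U$, and otherwise is a product over the components.
\item[(b)] For every $j$, with $\eta'=(\eta_k)_{k\ne j}$,
$$Q^\HH_\alpha=Q^\HH_{\alpha_j}(d\eta_j)\,Q^{\HH\sem\eta_j}_{\alpha\sem j}(d\eta')=Q^\HH_{\alpha\sem j}(d\eta')\,Q^{\HH\sem\eta'}_{\alpha_j}(d\eta_j).$$
\item[(c)] $H(\alpha):=H^\HH(\alpha)$ is positive. If it is finite, then $\mu_\alpha:=Q^\HH_\alpha/H(\alpha)$ is the unique multiple SLE$_\kappa$ law with pattern $\alpha$.
\end{itemize}
\end{Proposition}

Name the ends of two links $p_1,\dots,p_4$ in cyclic order, so that the links are $\{p_1,p_4\}$ and $\{p_2,p_3\}$. The cross ratio in (\ref{Pi}) is
$$r_{jk}=\frac{|p_1-p_2||p_3-p_4|}{|p_1-p_3||p_2-p_4|}.$$
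So $\Pi(\alpha)=\prod_{k<l}(x_l-x_k)^{e_{kl}}$, where the exponents depend only on the type, and
\begin{equation}\label{exponent}
e_{kl}=2/\kappa\quad\text{if $k,l$ lie in a set of consecutive indices containing no link.}
\end{equation}
Define $\Pi^U$ from $\Pi$ by the rules in (a). Let $\Psi=H/\Pi$ and $\Psi^U=H^U/\Pi^U$, with $\Psi^U=1$ if $\Pi^U=0$. Then $\Psi$ is invariant under M\"obius maps and relabeling, and $\Psi^U$ is a product of values of $\Psi$, one for each component that carries links.

\section{Existence}
We first estimate $\Psi$ on $\LP_N$, and then let the marked points merge.

\subsection{Distinct marked points}
Let $\alpha\in\LP_N$, $N\ge2$. No link lies inside $\alpha_1$. Apply a M\"obius map that sends $I_1$ to $(-\infty,0)$. The other links become $\alpha'=((p_j,q_j))_{j\ge2}$ with $0<p_j<q_j$, and $r_{1j}=p_j/q_j$. Let $\eta$ be SLE$_\kappa$ from $0$ to $\infty$, driven by $W=\sqrt\kappa B$. The first identity in Proposition \ref{zhan}(b) gives, for any event $G$,
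\begin{equation}\label{rec}
\frac{Q^\HH_\alpha[\eta_1\in G]}{\Pi(\alpha)}=\EE\big[\Lambda\,\Psi^{\HH\sem\eta}(\alpha');G\big],\qquad
\Lambda:=\frac{\Pi^{\HH\sem\eta}(\alpha')}{\Pi(\alpha')\prod_{j\ge2}r_{1j}^{2/\kappa}}.
\end{equation}

Let $T_j\le\infty$ be the time at which $p_j$ is swallowed. For $t<T_j$ put $X_j=g_t(p_j)-W_t$, $Y_j=g_t(q_j)-W_t$, and
$$R_j=\frac{X_j}{Y_j},\qquad J_j=\frac{g_t'(p_j)g_t'(q_j)}{(Y_j-X_j)^2},\qquad u_j=\frac1{X_j}-\frac1{Y_j},\qquad v_j=\frac{u_j}{Y_j}.$$
Set $u_j=v_j=0$ for $t\ge T_j$. Let $u=\sum_ju_j$ and
$$\cE=\exp\Big(-\frac2{\sqrt\kappa}\int_0^\infty u\,dB-\frac2\kappa\int_0^\infty u^2dt\Big),\qquad
V=\frac{8-2\kappa}\kappa\sum_jv_j+\frac8\kappa\sum_{q_j<p_k}u_ju_k,$$
where $\cE=0$ if $\int u^2dt=\infty$. If $q_j<p_k$, then $u_k\le1/Y_j$ for $t<T_j$. Hence
\begin{equation}\label{V}
-\sum_jv_j\le V\le\frac{8N}\kappa\sum_jv_j,\qquad\text{and}\quad V\ge0\ \text{ if }\kappa\le4.
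\end{equation}
For $N=3$, the computation in the next lemma appears in PDE form in \cite[Section 2]{Z26}.

\begin{Lemma}\label{ito}
Almost surely $\Lambda=\cE\exp(\int_0^\infty V\,dt)$, where the right side is read as $0$ when $\cE=0$.
\end{Lemma}
\begin{proof}
Let $r_{jk}(t)$ be the cross ratio of links $j$ and $k$ after applying $g_t$. By Loewner's equation and It\^o's formula,
\begin{gather}
d\log J_j=-2u_j^2\,dt,\qquad d\log r_{jk}=\mp2u_ju_k\,dt,\label{dJ}\\
d\log R_j=(2-\kappa/2)(u_j^2+2v_j)\,dt-\sqrt\kappa\,u_j\,dB,\label{dR}
\end{gather}
with the minus sign for nested links and the plus sign for disjoint ones.

A.s.\ $\eta$ misses all $p_j$ and $q_j$. If it hits $(p_j,q_j)$, then the boundary Poisson kernel $J_j$ tends to $0$ as $t\uparrow T_j$. So $\int u^2dt=\infty$, and both sides vanish.

Suppose that $\eta$ misses every $[p_j,q_j]$, and let $\Omega_j$ be the component of $\HH\sem\eta$ next to this interval. As $t\uparrow T_j$, the domain $\HH\sem K_t$, seen from a point of $\Omega_j$, converges to $\Omega_j$ in the Carath\'eodory sense. By reflection, the Riemann maps also converge near the marked points on $\partial\Omega_j$. A crosscut of vanishing spherical diameter separates these points from the tip, from $\infty$, and from the surviving links of other components. So $J_j^h\to H^{\Omega_j}((p_j,q_j))$ and $R_j\to1$. Likewise, as $t\uparrow T_j\wedge T_k$, $r_{jk}(t)$ tends to the cross ratio in $\Omega_j$ if $\Omega_j=\Omega_k$, and to $1$ otherwise.

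Thus $\int u^2dt<\infty$, and $\log\Lambda$ is the total increment of
$$h\sum_j\log J_j+\frac2\kappa\sum_j\log R_j+\frac2\kappa\sum_{j<k}\log r_{jk}.$$
Insert (\ref{dJ}) and (\ref{dR}), and subtract $\log\cE$. The stochastic integrals cancel, and $u_j^2$ has coefficient $-2h+(4/\kappa-1)+2/\kappa=0$. What remains is $\int V\,dt$.
\end{proof}

\begin{Lemma}\label{tilt}
$\PP^*:=\cE\cdot\PP$ is a probability measure. With $A=128/(8-\kappa)^3$,
$$\EE^*\int_0^\infty v_j\,dt\le A,\qquad\Big(4-\frac\kappa2\Big)\EE^*\int_0^\infty u_j^2\,dt\le\log\frac1{r_{1j}}+4A.$$
\end{Lemma}
\begin{proof}
Let $\sigma_n$ be the time at which $\int_0^tu^2ds$ reaches $n$. Weight $\PP$ by the exponential martingale stopped at $\sigma_n$ to get a probability measure $\PP^*_n$. By Girsanov's theorem, this adds $2u_ju\ge2u_j^2$ to the drift in (\ref{dR}). So before $\sigma_n\wedge T_j$ the drift of $\log R_j$ is at least
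\begin{equation}\label{drift}
(4-\kappa/2)u_j^2+(4-\kappa)v_j.
\end{equation}
Since $R_ju_j^2=(1-R_j)v_j$, the drift of $R_j$ is at least $(4-\kappa R_j)v_j$, and $d\langle R_j\rangle=\kappa R_j(1-R_j)v_j\,dt$. Let $f(r)=\int_0^r(1-s)^{-\kappa/8}ds$, so that $0\le f\le8/(8-\kappa)$. The drift of $f(R_j)$ is at least
$$(1-R_j)^{-\kappa/8}\Big(4-\kappa R_j+\frac{\kappa^2}{16}R_j\Big)v_j\ge\frac{(8-\kappa)^2}{16}v_j.$$
Optional stopping gives the first bound for $\PP_n^*$, with the integral taken up to $\sigma_n$. The second then follows in the same form from (\ref{drift}) and $\log R_j\le0$. In particular $\PP^*_n[\sigma_n<\infty]=O(1/n)$. Hence $\EE[\cE]=1$, and we may let $n\to\infty$.
\end{proof}

\begin{Theorem}\label{bound}
There are $c,C\in(0,\infty)$, depending only on $\kappa$ and $N$, such that $c\,\Pi\le H\le C\,\Pi$ on $\LP_N$. For $\kappa\le4$ one may take $c=1$.
\end{Theorem}
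\begin{proof}
We use induction on $N$, starting from $\Psi=1$ for $N=1$. By the induction hypothesis, $\Psi^{\HH\sem\eta}(\alpha')$ lies between positive constants $c'$ and $C'$. By (\ref{rec}), (\ref{V}), the last two lemmas and Jensen's inequality,
$$\Psi(\alpha)\ge c'\,\EE^*\exp\Big(\int V\,dt\Big)\ge c'e^{-NA}.$$
If $\kappa\le4$, then $V\ge0$, and we get $\Psi(\alpha)\ge1$.

For the upper bound, let $G_\eps$ be the event that $\dist(q_j,\eta)\ge\eps q_j$ for all $j\ge2$. Sample $\eta_1$ last, using the second identity in Proposition \ref{zhan}(b). Unless its measure vanishes, $\eta_1$ is then SLE$_\kappa$ in a domain to which Lemma \ref{avoid} applies. So, whether or not $H(\alpha)$ is finite,
\begin{equation}\label{good}
Q^\HH_\alpha[\eta_1\in G_\eps]\ge\Big(1-\frac{CN}{\log(1/\eps)}\Big)H(\alpha)
\end{equation}
for small $\eps$.

On $G_\eps$, for $t<T_j$, the map $g_t$ extends univalently to $\{|z-q_j|<\eps q_j\}$. Koebe's growth theorem at the point $q_j-\eps(q_j-p_j)/2\in(p_j,q_j)$ gives $Y_j-X_j\ge\frac29\eps(q_j-p_j)g_t'(q_j)$. By Loewner's equation,
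$$2\int_0^tv_j\,ds=\log\frac{(q_j-p_j)g_t'(q_j)}{Y_j-X_j}\le\log\frac5\eps.$$
With (\ref{V}) and Lemma \ref{ito}, this shows that
\begin{equation}\label{dom}
\Lambda\,\Psi^{\HH\sem\eta}(\alpha')\le C'(5/\eps)^{4N^2/\kappa}\,\cE\quad\text{on }G_\eps.
\end{equation}
Choose $\eps=\eps(\kappa,N)$ so that the factor in (\ref{good}) is at least $1/2$. Then (\ref{rec}) gives $\Psi(\alpha)\le2C'(5/\eps)^{4N^2/\kappa}$.
\end{proof}

\begin{Lemma}\label{UI}
Take a sequence in $\LP_N$ of fixed type along which all $p_j$ and $q_j$ converge in $(0,\infty)$, not necessarily to distinct limits. Then $\Lambda$ converges a.s., and the variables $\Lambda\,\Psi^{\HH\sem\eta}(\alpha')$ are uniformly integrable.
\end{Lemma}
\begin{proof}
A.s.\ $\eta$ misses the limit points, so each marked point eventually stays on one component of $\HH\sem\eta$. Either $\Lambda$ is eventually $0$, or it is a fixed product of powers of three kinds of factors: derivatives and difference quotients of the Riemann maps of the components, the $r_{1j}$, and the $r_{jk}$ for links on different components. Each factor has a finite nonzero limit.

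By (\ref{rec}), (\ref{good}) and Theorem \ref{bound}, the complement of $G_\eps$ contributes $O(1/\log(1/\eps))$ to the expectation. On $G_\eps$ we use (\ref{dom}). The variables $\cE$ are uniformly integrable, since $\EE[\cE\log\cE]=\frac2\kappa\EE^*\int u^2dt$ is bounded by Lemma \ref{tilt}.
\end{proof}

\begin{Lemma}\label{interior}
$\Psi(\alpha)$ and $\mu_\alpha$ are continuous on $\LP_N$.
\end{Lemma}
\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Along a sequence converging in $\LP_N$, the integrand in (\ref{rec}) converges a.s.\ and in $L^1$, by Lemma \ref{UI} and the induction hypothesis. So $\Psi$ converges, and in the coordinates of (\ref{rec}) the law of $\eta_1$ converges in total variation. The conditional law of the other curves given $\eta_1$ converges by the induction hypothesis, because the Riemann maps onto the components of $\HH\sem\eta_1$ are uniformly continuous.
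\end{proof}

\subsection{Fused marked points}
Fix an index $i$, and consider a Loewner curve $\eta$ started from $x_i$. From now on $X_t$ denotes the pattern with marked points $X^i_t=W_t$ and $X^k_t=g_t(x_k)$, $k\ne i$. Let
\begin{equation}\label{Gamma}
\Gamma_t=\prod_{k\ne i}g_t'(x_k)^h\prod_{k<l}\Big(\frac{X^l_t-X^k_t}{x_l-x_k}\Big)^{e_{kl}}.
\end{equation}
If $x_k=x_l\ne x_i$, the quotient is read as $g_t'(x_k)$. Given a tuple $\gamma$ with pattern $X_t$, let $\Theta_t(\gamma)$ be obtained by applying $g_t^{-1}$ and attaching $\eta[0,t]$ to the curve with endpoint $W_t$. Call a stopping time $\sigma$ \emph{regular} if $t$, $|W_t|$ and $|W_t-X^k_t|^{-1}$, $k\ne i$, are bounded by a constant on $[0,\sigma]$.

\begin{Lemma}\label{markov}
Let $\alpha\in\LP_N$, $W=x_i+\sqrt\kappa B$, and let $\sigma$ be regular. For bounded measurable $F$,
\begin{equation}\label{M}
\Psi(\alpha)\mu_\alpha(F)=\EE\big[\Gamma_\sigma\Psi(X_\sigma)\,\mu_{X_\sigma}(F\circ\Theta_\sigma)\big].
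\end{equation}
\end{Lemma}
\begin{proof}
In Proposition \ref{zhan}(b), sample first the curve joining $x_i$ to its partner $x_l$. By (S1) we may start it at $x_i$. By (S4), its measure up to time $\sigma$ has density $g_\sigma'(x_l)^h|X^l_\sigma-W_\sigma|^{-2h}$ with respect to $\PP$. The domain Markov property, conformal covariance, and Proposition \ref{zhan}(b) for $X_\sigma$ give
$$Q^\HH_\alpha(F)=\EE\Big[\prod_{k\ne i}g_\sigma'(x_k)^h\,Q^\HH_{X_\sigma}(F\circ\Theta_\sigma)\Big].$$
Now divide by $\Pi(\alpha)$.
\end{proof}

Next suppose that the set $S=\{i,\dots,i+m\}$, $m\ge1$, contains no link. Suppose also that the points $x_k$, $k\in S$, are close to some $z\in\R$, while the other marked points stay a fixed distance from $z$. We run SLE$_\kappa(2,\dots,2)$ from $x_i$:
\begin{equation}\label{SDE}
dW=\sqrt\kappa\,dB-\sum_{k=1}^m\frac2{Z^k}\,dt,\qquad Z^k=X^{i+k}-W.
\end{equation}
If all points of $S$ equal $z$, we take every $Z^k$ to be the nonnegative solution of
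$$dZ=\frac{2(m+1)}Z\,dt-\sqrt\kappa\,dB,\qquad Z_0=0.$$
This is a multiple of a Bessel process of dimension $1+4(m+1)/\kappa>2$, so $Z_t>0$ for $t>0$. The chain is then SLE$_\kappa(2m)$ with force point $z^+$, and is generated by a continuous curve \cite[Theorem 1.3]{MS1}. If the points are distinct, the drift of $Z^1$ is at least $4/Z^1$, so $Z^1$ never vanishes either. We use the same $B$ for all starting points, and set
$$\tau=\tau_\eps=\eps^2\wedge\inf\{t:|B_t|=\eps\}.$$
Let $\til\Gamma_t$ be the product of those factors in (\ref{Gamma}) that involve an index outside $S$.

\begin{Lemma}\label{split}
Fix a small $\eps>0$, and let $|x_k-z|\le\eps$ for $k\in S$.
\begin{itemize}
\item[(i)] $K_\tau\subset\Delta(z,C\eps)$, and $\Theta_\tau$ moves each tuple by at most $C\eps$, where $C=C(\kappa,N)$.
\item[(ii)] Suppose that the points of $S$ tend to $z$ and the others converge. Then $W$, $X_\tau$ and $\til\Gamma_\tau$ converge a.s.\ to their values for the limiting starting points, and $\til\Gamma$ stays bounded on $[0,\tau]$.
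\item[(iii)] If $\alpha\in\LP_N$, then for the process (\ref{SDE}),
\begin{equation}\label{star}
\Psi(\alpha)\mu_\alpha(F)=\EE\big[\til\Gamma_\tau\Psi(X_\tau)\,\mu_{X_\tau}(F\circ\Theta_\tau)\big].
\end{equation}
\end{itemize}
\end{Lemma}
\begin{proof}
Let $\delta=x_{i+m}-x_i$. The Loewner flow shrinks gaps on one side of $W$, so $Z^1\le\dots\le Z^m\le Z^1+\delta$. The drift of $Z^m$ is at least $2(m+1)/Z^m$, so $Z^m\ge Z$. The drift of $Z^1$ is at most $2(m+1)/Z^1$, so $Z^1\le Z+\delta$. Hence $|Z^k-Z|\le2\delta$ for all $k$. Summing the equations for the $Z^k$ gives
$$(m+1)(W_t-W_0)=\sqrt\kappa B_t-\sum_k(Z^k_t-Z^k_0),$$
so $W$ converges uniformly. While $Z\ge\eps$, its drift is at most $2(m+1)/\eps$. Thus $Z\le C\eps$ and $|W-z|\le C\eps$ on $[0,\tau]$, and (i) follows from (S3). Near the marked points outside $S$, the maps $g_t$ are analytic, close to the identity, and converge uniformly. This gives (ii).

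By (\ref{exponent}) and (S4), $\Gamma/\til\Gamma$ is the density of the process (\ref{SDE}). So (\ref{M}) gives (\ref{star}) with $\tau$ replaced by the regular time $\tau\wedge\inf\{t:Z^1_t\le1/n\}$. A.s.\ this time equals $\tau$ for large $n$. Since $\til\Gamma$ is bounded, and $\Psi$ is bounded by Theorem \ref{bound}, we may let $n\to\infty$.
\end{proof}

\begin{Theorem}[Existence]\label{existence}
Let $\kappa\in(0,8)$ and $\alpha\in\FP_N$. As $\hat\alpha\to\alpha$ within $\LP_N$, $\Psi(\hat\alpha)$ converges to some $\Psi(\alpha)\in(0,\infty)$, and $\mu_{\hat\alpha}$ converges to a multiple SLE$_\kappa$ law $\mu_\alpha$ with pattern $\alpha$.
\end{Theorem}
\begin{proof}
We use induction on $d(\alpha)$, which is $2N$ minus the number of distinct marked points. The case $d=0$ is Lemma \ref{interior} with Proposition \ref{zhan}(c). Let $d(\alpha)>0$, and let $S=\{i,\dots,i+m\}$ be the set of all indices at a multiple point $z$. For the process (\ref{SDE}) started from $\alpha$, we have $d(X_\tau)=d(\alpha)-1$.

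\emph{Convergence.} Apply (\ref{star}) to $\hat\alpha$ with $F=1$. By Lemma \ref{split}(ii), the induction hypothesis and bounded convergence,
$$\Psi(\hat\alpha)\to\Psi(\alpha):=\EE[\til\Gamma_\tau\Psi(X_\tau)].$$
Using the process started from $\alpha$, define probability measures
$$\nu_\eps(F)=\frac{\EE[\til\Gamma_\tau\Psi(X_\tau)\mu_{X_\tau}(F\circ\Theta_\tau)]}{\Psi(\alpha)},\qquad
\nu'_\eps(F)=\frac{\EE[\til\Gamma_\tau\Psi(X_\tau)\mu_{X_\tau}(F)]}{\Psi(\alpha)}.$$
For the same reasons, the analogue of $\nu'_\eps$ for $\hat\alpha$ converges weakly to $\nu'_\eps$. By (\ref{star}) and Lemma \ref{split}(i), that analogue is within $C\eps$ of $\mu_{\hat\alpha}$. As $\eps$ is arbitrary, $\mu_{\hat\alpha}$ is Cauchy and has a limit $\mu_\alpha$. This limit is within $2C\eps$ of $\nu_\eps$.

\emph{Identification of the limit.} First, (\ref{M}) holds for every $\alpha^*\in\FP_N$ with $d(\alpha^*)<d(\alpha)$ whose $i$-th point differs from the others. To see this, approximate $\alpha^*$ from $\LP_N$, keeping $W$ and $\sigma$ fixed. The time $\sigma$ remains regular, $\Gamma_\sigma$ converges boundedly, and $\Theta_\sigma$ is a fixed continuous map. By the induction hypothesis we can pass to the limit for bounded continuous $F$, which suffices.

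Now let $\eps'<\eps$ and condition on $B$ up to time $\tau_{\eps'}$. The pattern $\alpha^*=X_{\tau_{\eps'}}$ is of the kind just considered. The proof of Lemma \ref{split}(iii) therefore gives (\ref{star}) for $\alpha^*$ and the remaining time $\tau_\eps-\tau_{\eps'}$. Insert this into the definition of $\nu_{\eps'}$. Since $\til\Gamma$ is multiplicative in time, we get $\nu_{\eps'}=\nu_\eps$. Letting $\eps'\to0$ shows that $\mu_\alpha=\nu_\eps$.

\emph{Resampling.} A sample of $\mu_\alpha$ thus has the form $\Theta_\tau(\gamma)$, where, given $\eta[0,\tau]$, the tuple $\gamma$ is a multiple SLE$_\kappa$ with pattern $X_\tau$. Note that $g_\tau^{-1}(X^k_\tau)=x_k$ for all $k\ne i$. For $k\in S$ this holds because $0\le g_\tau(x)-X^k_\tau\le x-z$ for $x>z$.

Let $\alpha_j$ be a link that does not use the index $i$, and let $\xi$ be a crosscut for $\gamma$ and $j$ as in Definition \ref{def}. Then $g_\tau^{-1}(\xi)$ is such a crosscut for $\Theta_\tau(\gamma)$, with $K_\tau$ on the same side as the rest of the curve from $x_i$. It lies in the component $g_\tau^{-1}(D_j(\gamma))$. Given $\eta[0,\tau]$ and $(\gamma_k)_{k\ne j}$, the curve $g_\tau^{-1}(\gamma_j)$ is SLE$_\kappa$ in this component, by conformal invariance. This conditional law depends only on the other curves of $\Theta_\tau(\gamma)$. So Definition \ref{def} holds for $j$.

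Finally, apply the mirror image of this argument, growing from $x_{i+m}$. It describes the same limit $\mu_\alpha$. Since $i$ and $i+m$ belong to different links, it covers the one remaining $j$.
\end{proof}

A point $\alpha$ of the closure $\overline{\LP_N}\subset\R^{2N}$ may have collapsed links, with $a_j=b_j$. In that case let $\mu_\alpha$ assign constant curves to those links, and the law of Theorem \ref{existence} to the others.

\begin{Corollary}\label{closure}
The map $\alpha\mapsto\mu_\alpha$ is continuous on $\overline{\LP_N}$.
\end{Corollary}
\begin{proof}
By density, it suffices to treat sequences $\alpha^n\to\alpha$ of fixed type in $\LP_N$. We use induction on $N$. By Theorem \ref{existence}, we may assume that some link collapses. Then so does a link $\alpha^n_j$ with no link inside it. Condition on the other curves, and apply Lemma \ref{avoid} with $y=1$ after the map $w\mapsto(w-b_j^n)/(w-a_j^n)$. This shows that the diameter of $\eta_j$ tends to $0$ in probability.

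Given $\eta_j$, the curves in bounded components of $\HH\sem\eta_j$ are also small. By Proposition \ref{zhan} and (S3), the rest are the image of a multiple SLE$_\kappa$ with fewer curves under a map uniformly close to the identity. Its pattern is close to $\alpha$ with some collapsed links deleted, so the induction hypothesis applies.
\end{proof}

\section{Uniqueness}
We separate the endpoints by revealing short pieces of the curves, an idea used for two curves in \cite{MS2}. Let $(\eta_1,\dots,\eta_N)$ be any multiple SLE$_\kappa$ with pattern $\alpha\in\FP_N$. For small $\delta>0$, choose $2N$ distinct radii in $(\delta,2\delta)$, one for each end of each curve. From each end, follow the curve until its distance from that end reaches the chosen radius. We call these $2N$ pieces the stubs, and their last points the tips. Let $\mathcal G$ be the $\sigma$-algebra generated by the stubs, $K$ their hull, and $\theta_j$ the part of $\eta_j$ between its two tips. Applying (S3) once for each distinct marked point gives $|g_K(w)-w|\le C\delta$ with $C=C(N)$.

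\begin{Lemma}\label{stubs}
Given $\mathcal G$, the curves $\gamma_j=g_K(\theta_j)$ form a multiple SLE$_\kappa$ with $2N$ distinct, $\mathcal G$-measurable endpoints.
\end{Lemma}
\begin{proof}
The tips are distinct by the choice of radii. Since each curve is an SLE$_\kappa$ given the others, it a.s.\ misses their tips. So no tip is a cut point of the union of $\R\cup\{\infty\}$ and the stubs. Hence each tip corresponds to at most one prime end of $\HH\sem K$.

Condition on $\mathcal G$ and $(\theta_k)_{k\ne j}$. This is the same as conditioning on $(\eta_k)_{k\ne j}$ and the two stubs of $\eta_j$. By Definition \ref{def}, the domain Markov property and reversibility, $\theta_j$ is SLE$_\kappa$ between its tips in a component $\Omega_j$ of $D_j$ minus these two stubs. Since $\Omega_j$ is not contained in a small disc around a marked point, it is a component of $(\HH\sem K)\sem\bigcup_{k\ne j}\theta_k$.

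Let $\phi:\HH\to\Omega_j$ be conformal. It is uniformly continuous in the spherical metric. By the Beurling estimate, $g_K$ maps small connected sets to small sets \cite{Law}, so $g_K\circ\phi$ extends continuously to the boundary. Thus $\gamma_j$ is a well-defined continuous curve, and it is conditionally SLE$_\kappa$ in the component $g_K(\Omega_j)$ of $\HH\sem\bigcup_{k\ne j}\gamma_k$. By the first paragraph, the $2N$ endpoints are distinct and $\mathcal G$-measurable, and $g_K(\Omega_j)$ contains neighborhoods of those of $\gamma_j$.
\end{proof}

\begin{Theorem}[Uniqueness]\label{uniqueness}
Let $\kappa\in(0,8)$ and $\alpha\in\FP_N$. Then $\mu_\alpha$ is the only multiple SLE$_\kappa$ law with pattern $\alpha$.
\end{Theorem}
\begin{proof}
The tuple $(\gamma_j)$ is within $C\delta$ of $(\eta_j)$, and its pattern $\alpha^\delta$ is within $C\delta$ of $\alpha$. For small $\delta$, $\alpha^\delta$ belongs to $\LP_N$ after a permutation of labels among links that are equal in $\alpha$. By Lemma \ref{stubs} and Proposition \ref{zhan}(c), the relabeled tuple has conditional law $\mu_{\alpha^\delta}$. Let $\delta\to0$. By Theorem \ref{existence}, the law of $(\eta_j)$ is a convex combination of copies of $\mu_\alpha$ in which labels of equal links are permuted.

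If $\alpha_k=\alpha_j$ and $k\ne j$, Definition \ref{def} implies that a.s.\ $\eta_j$ meets the unbounded component of $\HH\sem\eta_k$ if and only if $k<j$. This holds both for $(\eta_j)$ and under $\mu_\alpha$. So only the identity permutation occurs.
\end{proof}

\section{Partition function}
We begin with three consequences of the results above.

First, since $r_{jk}<1$, Theorem \ref{bound} gives $H(\alpha)\le C\prod_j|a_j-b_j|^{-2h}$ for all $\kappa\in(0,8)$. For $\kappa\le6$ this is known with $C=1$ \cite{PW,Wu}, by a domain monotonicity that fails for $\kappa>6$.

Second, for $\kappa=6$, $H(\alpha)$ is the limiting probability that the interfaces of critical percolation with alternating boundary conditions form the pattern $\alpha$ (cf.\ \cite[Section 1.1]{FLPW}). This probability is therefore comparable to $\prod_{j<k}r_{jk}^{1/3}$, uniformly over all polygons with $2N$ marked points.

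Third, let $\hat\alpha\to\alpha\in\FP_N$ within $\LP_N$. By (\ref{exponent}) and Theorem \ref{existence},
$$H(\hat\alpha)\prod_{k<l:\ x_k=x_l}(\hat x_l-\hat x_k)^{-2/\kappa}$$
has a limit in $(0,\infty)$, whatever the relative speeds at which the points merge. The limit is M\"obius covariant, with weight $sh+s(s-1)/\kappa$ at a point of multiplicity $s$. For irrational $\kappa$, fused partition functions were constructed algebraically in \cite{Pel}.

It remains to treat degenerations in which links collapse. Call a sequence of fixed type in $\LP_N$ \emph{stable} if the cross ratio of every four marked points converges in $\R\cup\{\infty\}$. The limits of these cross ratios are the points of the Deligne-Mumford compactification of the moduli space.

\begin{Theorem}\label{compact}
$\Psi$ converges along every stable sequence $(\alpha^n)$. Thus $H/\Pi$ extends to a continuous, strictly positive function on the compactified moduli space.
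\end{Theorem}
\begin{proof}
Positivity follows from Theorem \ref{bound}. We prove convergence by induction on $N$, and may assume $N\ge2$.

Partition the $2N$ indices into blocks of cyclically consecutive indices, none containing a link. A \emph{tree} for a sequence is a finite tree whose leaves are the blocks and whose inner vertices have degree at least $3$, with the following property. For each inner vertex $w$ there are M\"obius maps of $\HH$, called a chart at $w$, after which all marked points converge, and two of them have the same limit exactly when they lie in the same branch at $w$. A sequence is stable if and only if it has a tree whose blocks are singletons, namely the dual tree of the limiting stable curve \cite[Appendix D]{McS}.

Suppose that some edge of this tree has no complete link on either side. Then $\alpha^n$ converges in $\FP_N$ in a chart at an end of that edge, and Theorem \ref{existence} applies. Otherwise, the maximal branches containing no link are disjoint. Contracting each of them to a block gives a \emph{reduced} tree, by which we mean that every edge between inner vertices has a complete link on each side. We show that $\Psi$ converges along any sequence with a reduced tree, by a second induction, on $2N$ minus the number of blocks.

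Suppose first that all blocks are singletons. Choose an inner vertex $w$ adjacent to at most one other inner vertex. The leaves at $w$ are cyclically consecutive and contain a link, so they contain a link with adjacent ends. Use this link as $\alpha_1$ in (\ref{rec}), as we may by the invariance of $\Psi$. The chart at $w$ shows that the $p_j$ and $q_j$ can be made to converge in $(0,\infty)$. For a.e.\ $\eta$, the Riemann maps of the components of $\HH\sem\eta$ are conformal near the limit points. They therefore multiply each cross ratio by a factor with a finite nonzero limit. So the links in each component form a stable sequence, and $\Psi^{\HH\sem\eta}(\alpha')$ converges by the induction on $N$. By Lemma \ref{UI} and (\ref{rec}), $\Psi(\alpha^n)$ converges.

Now suppose that some block $S$ has at least two indices. Take a chart with finite limits at the vertex $w$ adjacent to $S$. Lemma \ref{split} applies and gives
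$$\Psi(\alpha^n)=\EE[\til\Gamma^n_\tau\Psi(X^n_\tau)],$$
where $\til\Gamma^n_\tau$ converges boundedly. A.s.\ the sequence $(X^n_\tau)$ has the reduced tree obtained by replacing the leaf $S$ with two leaves $\{i\}$ and $S\sem\{i\}$ at $w$. At $w$, this follows from Lemma \ref{split}(ii) and $Z_\tau>0$. At any other inner vertex, the chart may be taken to be $x\mapsto(x-y_n)/s_n$, where $s_n\to0$ and $y_n$ tends to a point other than $z$. Near that point the maps $g^n_\tau$ converge to a conformal map. So
$$x\mapsto\frac{x-g^n_\tau(y_n)}{s_n\,(g^n_\tau)'(y_n)}$$
is a chart for $(X^n_\tau)$ with the same limits. By the second induction, $\Psi(X^n_\tau)$ converges a.s. Bounded convergence completes the proof.
\end{proof}

\end{document}
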